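# A telescoping proof of the Graczyk–Jakubowski series for the Wiener–Hopf factor of a stable process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graczyk and Jakubowski expanded the logarithm of the Wiener–Hopf factor of an α-stable process as a sum of two series, for α irrational and not a Liouville number. We show that the two series, merged in increasing order of exponents, form a single telescoping sum. Each term is one instance of Euler's beta integral, and the same integral bounds the remainder. The proof uses no double series, transform inversion or contour integration. It also gives an explicit error bound that needs no Diophantine condition.

## 1. The theorem and earlier proofs

For $\alpha>0$, $0<\rho<1$ and $\beta>0$, let

$$
g(\beta)=\frac{\sin\pi\rho}{\pi}\int_0^\infty\frac{\beta\log(1+x^\alpha)}{x^2+2x\beta\cos\pi\rho+\beta^2}\,dx .
$$

If $X$ is a strictly $\alpha$-stable process with $\rho=\mathbb P(X_1>0)$, the suitably normalised Laplace exponent of its ascending ladder process is $\kappa(\gamma,\beta)=\gamma^\rho\exp g(\beta\gamma^{-1/\alpha})$. Darling [2], Bingham [1] and Doney [3] evaluated $g$ for special parameters.

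For irrational $\alpha$ and integers $m,k\ge1$, put

$$
a_m=\frac{(-1)^{m+1}\sin(\pi\rho m)}{m\sin(\pi m/\alpha)},\qquad
b_k=\frac{(-1)^{k+1}\sin(\pi\rho\alpha k)}{k\sin(\pi\alpha k)} .
$$

**Theorem 1** (Graczyk–Jakubowski [4]). *Let $\alpha>0$ be irrational and not a Liouville number, and let $0<\rho<1$ and $0<\beta<1$. Then*

$$
g(\beta)=\sum_{m=1}^\infty a_m\beta^m+\sum_{k=1}^\infty b_k\beta^{\alpha k}, \tag{1}
$$

*and both series converge absolutely.*

The statement in [4] also has the probabilistic restrictions $\alpha\le2$ and $1-1/\alpha\le\rho\le1/\alpha$. We do not need them.

### Earlier proofs

The proof in [4] splits the integral for $g'$ at $x=\beta$ and expands each part in a double series. It then resums, using the partial fraction expansion of the cosecant and a Fourier sine series. Exchanging the order of summation requires summation by parts and a Diophantine estimate.

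The simplest earlier method that I know is Kuznetsov's [6, Proposition 1, Theorem 1(iii),(vi), and Section 5]. He expresses $g'$ through an auxiliary integral. Plancherel's theorem turns this into a contour integral with two hyperbolic sines in the denominator, and the series comes from shifting the contour and collecting residues. In its most economical form, this method establishes

$$
g(\beta)=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}
\frac{\pi\sin(\pi\rho s)\,\beta^s}{s\,\sin(\pi s)\sin(\pi s/\alpha)}\,ds,
\qquad 0<c<\min(1,\alpha),
$$

and moves the line to the right. Even then it needs Euler's integral with complex exponent, an inversion theorem, the residue theorem, and estimates on contours that avoid two families of poles.

Kuznetsov and Kwaśnicki [7, Theorem 5] give a short proof of a closed formula for the Wiener–Hopf factor in terms of the double sine function. It relies on the theory of that function and on a uniqueness theorem for the factorisation. To reach (1), one must still expand the double sine function.

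### What is new

We prove Theorem 1 by a finite telescoping sum. Apart from calculus, the only input is Euler's integral with real exponent. The argument gives the following stronger statement.

**Theorem 2.** *Let $\alpha>0$ be any irrational number, and let $0<\rho<1$ and $\beta>0$. For every $T\in\{\frac12,\frac32,\frac52,\dots\}$,*

$$
\Bigl|\,g(\beta)-\sum_{m\le T}a_m\beta^m-\sum_{\alpha k\le T}b_k\beta^{\alpha k}\Bigr|
\le\frac{\alpha\,\beta^T}{T\cos(\pi\rho/2)} . \tag{2}
$$

Section 2 contains the complete proof of both theorems. Section 3, which is not needed for them, extends (2) to rational $\alpha$.

To my knowledge, the telescoping proof and the bound (2) are new. Some ingredients have precedents. Starting from $g'$ is common to [4] and [6], and the integral $I_{1,1}$ below is Kuznetsov's auxiliary integral in different variables. Expanding the two factors of a Mellin convolution in interlaced order, with an exact remainder, is in the spirit of López's method for asymptotic expansions [8]. Hackmann and Kuznetsov [5] used truncation by size of exponent to treat all irrational $\alpha$ in a different series, the one for the density of the supremum.

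## 2. The proof

All powers are principal values. We use Euler's integral

$$
\int_0^\infty\frac{x^{s-1}}{x+w}\,dx=\frac{\pi w^{s-1}}{\sin\pi s},
\qquad 0<s<1,\quad w\in\mathbb C\setminus(-\infty,0]. \tag{E}
$$

For $w=1$ this is the classical identity $B(s,1-s)=\pi/\sin\pi s$. It follows for $w>0$ by scaling, and then for all $w$ because both sides are analytic in $w$.

Let $\alpha$ be irrational and put $z=\beta e^{i\pi\rho}$. For integers $m,k\ge1$, define

$$
I_{m,k}=(-1)^{m+k}\,\frac{\alpha z^m}{\pi}\int_0^\infty\frac{x^{\alpha k-m}}{(x+z)(1+x^\alpha)}\,dx .
$$

The integral converges absolutely when $-1<\alpha k-m<\alpha$.

Raising $m$ by one multiplies the integrand, prefactor included, by $-z/x$. Raising $k$ by one multiplies it by $-x^\alpha$. So in the difference of two neighbouring integrals, one factor of the denominator cancels and (E) applies.

### Step 1. The first integral

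Substituting $x=\beta t$ gives

$$
g(\beta)=\frac{\sin\pi\rho}{\pi}\int_0^\infty\frac{\log(1+\beta^\alpha t^\alpha)}{t^2+2t\cos\pi\rho+1}\,dt .
$$

By dominated convergence, $g(0+)=0$. We may differentiate under the integral because $0\le\partial_\beta\log(1+\beta^\alpha t^\alpha)\le\alpha/\beta$. Returning to the variable $x$, and using $\operatorname{Im}\frac{z}{x+z}=\frac{x\beta\sin\pi\rho}{|x+z|^2}$, we get

$$
\beta g'(\beta)=\frac\alpha\pi\int_0^\infty\frac{x^\alpha}{1+x^\alpha}\,\frac{\beta\sin\pi\rho}{|x+z|^2}\,dx=\operatorname{Im}I_{1,1}. \tag{3}
$$

### Step 2. Telescoping

For $T\ge0$, let $R(T)=I_{m,k}$, where $m$ and $k$ are determined by

$$
m-1\le T<m,\qquad \alpha(k-1)\le T<\alpha k. \tag{4}
$$

These inequalities imply $-1<\alpha k-m<\alpha$, so $R$ is well defined. It is a step function with $R(0)=I_{1,1}$. It jumps only at the positive integers and at the positive multiples of $\alpha$. These two sets are disjoint because $\alpha$ is irrational.

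*When $T$ reaches an integer $m$*, the index changes from $(m,k)$ to $(m+1,k)$, where $0<k-m/\alpha<1$. The substitution $y=x^\alpha$ and (E) give

$$
\begin{aligned}
I_{m,k}-I_{m+1,k}
&=(-1)^{m+k}\frac{\alpha z^m}{\pi}\int_0^\infty\frac{x^{\alpha k-m-1}}{1+x^\alpha}\,dx\\
&=\frac{(-1)^{m+k}z^m}{\sin\pi(k-m/\alpha)}
=\frac{(-1)^{m+1}z^m}{\sin(\pi m/\alpha)} .
\end{aligned}
$$

*When $T$ reaches a multiple $\alpha k$*, the index changes from $(m,k)$ to $(m,k+1)$, where $0<\alpha k-m+1<1$. Now (E) gives

$$
\begin{aligned}
I_{m,k}-I_{m,k+1}
&=(-1)^{m+k}\frac{\alpha z^m}{\pi}\int_0^\infty\frac{x^{\alpha k-m}}{x+z}\,dx\\
&=\frac{(-1)^{m+k}\alpha z^{\alpha k}}{\sin\pi(\alpha k-m+1)}
=\frac{(-1)^{k+1}\alpha z^{\alpha k}}{\sin(\pi\alpha k)} .
\end{aligned}
$$

Adding the finitely many jumps in $(0,T]$, we obtain

$$
I_{1,1}=\sum_{m\le T}\frac{(-1)^{m+1}z^m}{\sin(\pi m/\alpha)}
+\sum_{\alpha k\le T}\frac{(-1)^{k+1}\alpha z^{\alpha k}}{\sin(\pi\alpha k)}+R(T). \tag{5}
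$$

### Step 3. The remainder

Let $T\in\{\frac12,\frac32,\dots\}$. By (4), $m=T+\frac12$ and $0<\alpha k-T\le\alpha$. Hence, for all $x>0$,

$$
x^{\alpha k-m}=x^{-1/2}x^{\alpha k-T}\le x^{-1/2}(1+x^\alpha).
$$

Also $|x+z|\ge\operatorname{Re}\bigl(e^{-i\pi\rho/2}(x+z)\bigr)=(x+\beta)\cos(\pi\rho/2)$. So, by (E) with $s=\frac12$,

$$
|R(T)|\le\frac{\alpha\beta^{T+1/2}}{\pi\cos(\pi\rho/2)}\int_0^\infty\frac{x^{-1/2}}{x+\beta}\,dx
=\frac{\alpha\beta^T}{\cos(\pi\rho/2)} . \tag{6}
$$

Take imaginary parts in (5) and divide by $\beta$. By (3) and (6),

$$
\Bigl|\frac{d}{d\beta}\Bigl(g(\beta)-\sum_{m\le T}a_m\beta^m-\sum_{\alpha k\le T}b_k\beta^{\alpha k}\Bigr)\Bigr|
\le\frac{\alpha\beta^{T-1}}{\cos(\pi\rho/2)} .
$$

The function in parentheses tends to $0$ as $\beta\downarrow0$. Integrating from $0$ gives (2), which proves Theorem 2. ∎

### Step 4. Proof of Theorem 1

For $\beta<1$, the right side of (2) tends to $0$ as $T\to\infty$. It remains only to check that each series in (1) converges absolutely.

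Since $\alpha$ is irrational and not Liouville, there are $c,d>0$ such that $|\alpha k-m|\ge ck^{-d}$ for all integers $k\ge1$ and $m$. We use the inequality $|\sin\pi t|\ge2\operatorname{dist}(t,\mathbb Z)$. For $m\ge\alpha$, an integer nearest to $m/\alpha$ lies in $[1,2m/\alpha]$. Thus, for $k\ge1$ and $m\ge\alpha$,

$$
|\sin(\pi\alpha k)|\ge2ck^{-d},\qquad
|\sin(\pi m/\alpha)|\ge\frac{2c}{\alpha}\Bigl(\frac{2m}{\alpha}\Bigr)^{-d}.
$$

So $a_m$ and $b_k$ grow at most polynomially, and both series converge absolutely for $0<\beta<1$. ∎

## 3. The remaining values of α

**Liouville numbers.** The Diophantine hypothesis was used only in Step 4, to sum the two series separately. For every irrational $\alpha>0$, Theorem 2 gives

$$
g(\beta)=\lim_{N\to\infty}\Bigl(\sum_{m\le N}a_m\beta^m+\sum_{\alpha k\le N+1/2}b_k\beta^{\alpha k}\Bigr),
$$

where $N$ runs through the integers. The convergence is uniform on $0<\beta\le1$, endpoint included. In particular, (1) holds in this range whenever its two series converge.

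**Rational numbers.** If $\alpha$ is rational, there is a third kind of jump in Step 2, at the points $T=m=\alpha k$. There both indices increase, and

$$
\begin{aligned}
I_{m,k}-I_{m+1,k+1}
&=(-1)^{m+k}\frac{\alpha z^m}{\pi}\int_0^\infty\Bigl(\frac1{x+z}-\frac{x^{\alpha-1}}{1+x^\alpha}\Bigr)dx\\
&=(-1)^{m+k+1}\frac{\alpha}{\pi}\,z^m\log z ,
\end{aligned}
$$

because the integrand has the primitive $\log(x+z)-\alpha^{-1}\log(1+x^\alpha)$. Nothing else in Steps 1–3 changes. Therefore **(2) holds for every $\alpha>0$**, provided that whenever $m=\alpha k$, the undefined pair $a_m\beta^m+b_k\beta^{\alpha k}$ is replaced by

$$
\frac{(-1)^{m+k+1}\beta^m}{\pi k}
\Bigl[\Bigl(\log\beta-\frac1m\Bigr)\sin(\pi\rho m)+\pi\rho\cos(\pi\rho m)\Bigr].
$$

This replaces the limiting argument for rational $\alpha$ in Proposition 10 and the Appendix of [4].

As a check, take $\alpha=2$ and $\rho=\frac12$. Odd $m$ contribute $\beta^m/m$ and even $m$ contribute $-\beta^m/m$. So $g(\beta)=\log(1+\beta)$, as it must be for Brownian motion. (In Proposition 10 of the arXiv text of [4], the terms with $m=\alpha k$ are printed with the opposite sign. This check confirms the sign above.)
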